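\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{An Elementary Eigenvalue Bound for the\\ Weighted Supermembrane Toy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Lundholm's theorem that the supersymmetric $x^2y^2$ Hamiltonian has discrete spectrum with respect to the weight $(1+x^2+y^2)^{-\alpha/2}$, $\alpha>2$. It uses a partition of unity, Bessel's inequality, and the spectra of the harmonic oscillator and of a square. It also improves the bound on the eigenvalue counting function from $O(\lambda^{3/2-\epsilon})$ to the optimal order $O(\lambda)$.
\end{abstract}

\section{Introduction}

The potential of the supermembrane toy model has four valleys, along which the fermionic term cancels the energy of transverse confinement. As a result the spectrum is $[0,\infty)$ \cite{dWLN}, although zero is not an eigenvalue \cite{GHH}. Lundholm \cite{L} proved that a weight decaying faster than the inverse square of the distance makes the spectrum discrete, and he bounded the number of eigenvalues.

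His proof, the only one we know of, treats the valleys in parabolic coordinates. It needs a sharp estimate for the resulting anharmonic transverse operator, the Cwikel--Lieb--Rozenblum (CLR) bound for operator-valued potentials \cite{Hundertmark}, and a logarithmically weighted eigenvalue bound in the plane \cite{EK}. The proof below needs none of these. Its main observation is that, for conical cut-offs, the localization error can be absorbed in the frequency of an exact harmonic oscillator. One can therefore stay in cartesian coordinates, and the counting that remains is elementary.

We keep the general plan of \cite{L}: a scalar lower bound, a central region growing with the energy, and in each valley a critical Hardy operator with a rank-one operator-valued potential. A single half-plane is also treated there in cartesian coordinates, as an illustration. Transverse oscillators were used for this model in \cite{GHH}, and for its scalar lower bound in \cite{BEKT}. The latter paper also absorbs a perturbation in the coupling of the oscillator; it shows that the negative spectrum is discrete, but not that it is finite. Conical partitions of unity are a standard tool in many-body theory \cite[Chapter 3]{CFKS}.

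Section 2 fixes the notation. The theorem is stated and proved in Section 3, which ends with the eigenvalue asymptotics. Section 4 proves the one lemma needed, a version of Bargmann's bound.

\section{The model and its weighted version}

On $L^2(\R^2)\otimes\C^2$, with Pauli matrices $\gamma_k$, let
$$
	H=-\Delta+x^2y^2+x\gamma_1-y\gamma_2 .
$$
This is the square of $-i(\gamma_1\partial_x+\gamma_2\partial_y)+xy\gamma_3$. Its quadratic form on $C_0^\infty(\R^2)\otimes\C^2$ is thus non-negative, and $H$ is defined by closing that form. Let $(r,\theta)$ be polar coordinates and put
$$
	\rho:=(1+r^2)^{-\alpha/2},\qquad H_\lambda:=H-\lambda\rho .
$$
Closing the form of $H$ in $L^2(\R^2,\rho\,dxdy)\otimes\C^2$ instead gives the weighted Hamiltonian $\tilde H$.

For a quadratic form $q$, let $N(q)$ be the supremum of the dimensions of subspaces on which $q$ is negative definite. This number is additive under direct sums. For the form of a semi-bounded self-adjoint operator $A$, restricted to any form core, it equals the rank $N(A)$ of the spectral projection on $(-\infty,0)$, by the min-max principle. In particular $N(\tilde H-\lambda)=N(H_\lambda)$, so $\tilde H$ has discrete spectrum exactly when $N(H_\lambda)$ is finite for every $\lambda$.

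\section{Eigenvalues of $\tilde H$ for $\alpha>2$}

\begin{thm}\label{thm_main}
	For each $\alpha>2$ there is a constant $B_\alpha$ such that
	\begin{equation}\label{linear}
		N(H_\lambda)\le B_\alpha(1+\lambda)\qquad\text{for all }\lambda>0 .
	\end{equation}
	Consequently, for any $C_3>0$ and any $0<\epsilon(\alpha)<\frac12\min\{1,\alpha-2\}$, there is a constant $C(\alpha)>0$ such that
	\begin{equation}\label{original}
		N(H_\lambda)\le C(\alpha)+\frac{2^{12}\pi C_3}{27(\alpha-2)^3}\,\lambda^{\frac32-\epsilon(\alpha)}
		\qquad\text{for all }\lambda>0 .
	\end{equation}
\end{thm}

\noindent
With $C_3$ the constant of the CLR bound, \eqref{original} is Theorem 1 of \cite{L}. It follows from \eqref{linear} because $B_\alpha(1+\lambda)-a\lambda^p$ is bounded above on $\lambda>0$ whenever $a>0$ and $p>1$.

To prove \eqref{linear} we localize to a disc and to four truncated cones around the half-axes. The localization error is of order $r^{-2}$. This is as large as the Hardy term $-1/(4x^2)$ that appears in a valley, and that term is already critical. Outside the disc, however, the error vanishes near the axis. It is therefore bounded by a multiple of $y^2/x^4$, which is negligible beside $x^2y^2$.

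\subsection{Conical partition}

Fix smooth functions $f,g\ge0$ on $[0,\infty)$ with $f^2+g^2=1$, $g=0$ on $[0,2]$ and $f=0$ on $[3,\infty)$. Fix also a smooth function $\eta_1\ge0$ on the circle, supported in $|\theta|<\pi/3$, whose rotations $\eta_1,\dots,\eta_4$ by multiples of $\pi/2$ satisfy $\sum_j\eta_j^2=1$. (Normalize a bump function that is positive on $|\theta|\le\pi/4$.) On $|\theta|\le\pi/6$ we then have $\eta_1=1$ and $\eta_2=\eta_3=\eta_4=0$. For $R\ge1$ let
$$
	\chi_0:=f(r/R),\qquad \chi_j:=g(r/R)\,\eta_j(\theta)\quad(1\le j\le4),\qquad
	E:=\sum_{j=0}^4|\nabla\chi_j|^2 .
$$
Then $\sum_j\chi_j^2=1$, and by scaling $E\le c/r^2$ with $c$ independent of $R$.

The function $E$ vanishes for $r<2R$. At a point with $x>0$ and $E\neq0$ we have $r\le3R$ or $|\theta|\ge\pi/6$, and in both cases $x^2\le9(R^2+y^2)$. Fixing an integer $K\ge\max\{2,9c\}$, we obtain
\begin{equation}\label{error}
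	E\le K\quad\text{on }\R^2,\qquad\quad
	E\le K\,\frac{R^2+y^2}{x^4}\quad\text{for }x>0 .
\end{equation}
We now choose the integer
\begin{equation}\label{radius}
	R:=K+\lceil\lambda^{1/(1+\alpha)}\rceil,
	\qquad\text{so that}\quad R\ge K\ge2,\quad \lambda R^{-\alpha}\le R .
\end{equation}

The matrix $x\gamma_1-y\gamma_2$ has eigenvalues $\pm r$. Hence $H_\lambda$ is bounded below by two copies of the scalar operator $L:=-\Delta+x^2y^2-r-\lambda\rho$. Since $\sum_j\chi_j\nabla\chi_j=0$, we have the usual localization identity $\sum_j|\nabla(\chi_j\psi)|^2=|\nabla\psi|^2+E|\psi|^2$. For $\psi\in C_0^\infty(\R^2)$ it gives $\langle\psi,L\psi\rangle=\sum_jq(\chi_j\psi)$, where
$$
	q(u):=\int_{\R^2}\big(|\nabla u|^2+U|u|^2\big),\qquad
	U:=x^2y^2-r-\lambda\rho-E .
$$
Let $q_0$ be the restriction of $q$ to smooth functions supported in the disc $r\le3R$, and $q_1$ its restriction to $C_0^\infty(\Omega)$, where $\Omega:=(R,\infty)\times\R$. These spaces contain $\chi_0\psi$ and $\chi_1\psi$ respectively, and $U$ is invariant under rotation by $\pi/2$. The linear map $\psi\mapsto(\chi_j\psi)_{j=0}^4$ thus embeds the form of $L$ in the direct sum of $q_0$ and four copies of $q_1$, and
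\begin{equation}\label{split}
	N(H_\lambda)\le2N(q_0)+8N(q_1).
\end{equation}

\subsection{The central region}

On the disc, $U\ge-4R-\lambda\rho$ by \eqref{error}. Tile $[-3R,3R]^2$ by $36R^2$ unit squares $T$ and put $\mu_T:=4R+\lambda\sup_T\rho$. The Neumann Laplacian on $T$ has eigenvalues $\pi^2(m^2+n^2)$, $m,n\ge0$, and at most $(1+\sqrt{\mu_T}/\pi)^2\le2+\mu_T$ of them lie below $\mu_T$. If $u$ is orthogonal on every $T$ to the corresponding eigenfunctions, then $q_0(u)\ge0$. Counting these linear conditions, we find
\begin{equation}\label{centre}
	N(q_0)\le\sum_T(2+\mu_T)\le180R^3+4\lambda\sum_{m,n\ge0}(1+m^2+n^2)^{-\alpha/2}.
\end{equation}
The series converges because $\alpha>2$.

\subsection{The valleys}

Let $x>R$. From $r\le x+y^2/(2x)$, $\rho\le x^{-\alpha}$ and \eqref{error},
$$
	U\ge\Big(x^2-\frac1{2x}-\frac K{x^4}\Big)y^2-x-\frac\lambda{x^\alpha}-\frac{KR^2}{x^4}.
$$
Define
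$$
	\omega(x):=x-\frac1{4x^2}-\frac1{x^4},\qquad
	v(x):=\frac\lambda{x^\alpha}+\frac{2KR^2}{x^4}.
$$
Since $0<x-\omega\le x^{-2}$ and $2x-1\ge K$, we have
$$
	\omega^2=x^2-\frac1{2x}-\frac2{x^3}+(x-\omega)^2\le x^2-\frac1{2x}-\frac K{x^4},
$$
and therefore
$$
	U\ge\omega^2y^2-\omega-\frac1{4x^2}-v .
$$
Moreover, $v\le R+1\le2\omega$ by \eqref{radius}.

For fixed $x$, the oscillator $-\partial_y^2+\omega^2y^2-\omega$ on $L^2(\R)$ has spectrum $\{0,2\omega,4\omega,\dots\}$. Let $P_x$ be the projection on its ground state $\phi_x(y):=(\omega/\pi)^{1/4}e^{-\omega y^2/2}$. The oscillator is bounded below by $2\omega(1-P_x)\ge v(1-P_x)$, so that
$$
	-\partial_y^2+U(x,\cdot)\ge-\frac1{4x^2}-v(x)P_x .
$$
Thus $q_1$ is bounded below by the form $b$ of Lemma \ref{lem_bargmann} in Section 4. Using $\int_R^\infty x^{1-\beta}\ln(x/R)\,dx=R^{2-\beta}/(\beta-2)^2$ for $\beta>2$, we get
\begin{equation}\label{valley}
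	N(q_1)\le\int_R^\infty v(x)\,x\ln\frac xR\,dx=\frac{\lambda R^{2-\alpha}}{(\alpha-2)^2}+\frac K2 .
\end{equation}

Insert \eqref{centre} and \eqref{valley} into \eqref{split}. As $\alpha>2$, we have $R^{2-\alpha}\le1$, and $R^3$ is at most a constant times $1+\lambda$. This proves \eqref{linear}, and with it Theorem \ref{thm_main}. \qed

\subsection{Asymptotics of $N(H_\lambda)$}

The following supplement is not needed for Theorem \ref{thm_main}. It shows that the power of $\lambda$ in \eqref{linear} cannot be lowered.

\begin{prop}
	For $\alpha>2$, \ $N(H_\lambda)/\lambda\to1/(\alpha-2)$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
	By \eqref{radius} and \eqref{valley}, both $R^3$ and $N(q_1)$ are $o(\lambda)$. The rest is Weyl's bracketing argument \cite[Section XIII.15]{RS}. Tile the plane by a grid of squares $T$ of side $\delta=1/k$, $k\in\mathbb N$, refining the unit grid. The number of Neumann eigenvalues of $T$ below $\mu$ is at most
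	$$
		\frac{\delta^2\mu}{4\pi}+\frac{2\delta\sqrt\mu}{\pi}+1\le(1+\delta)\frac{\delta^2\mu}{4\pi}+c_\delta .
	$$
	Using this count in Section 3.2, we obtain from \eqref{split}
	$$
		\limsup_{\lambda\to\infty}\frac{N(H_\lambda)}\lambda\le\frac{1+\delta}{2\pi}\sum_T\delta^2\sup_T\rho .
	$$
	Conversely, the matrix potential of $H$ is bounded on each $T$, and $T$ has $(1+o(1))\delta^2\mu/(4\pi)$ Dirichlet eigenvalues below $\mu$ as $\mu\to\infty$. Take the Dirichlet eigenfunctions of arbitrarily many fixed squares, in both spinor components, as trial functions. This gives
	$$
		\liminf_{\lambda\to\infty}\frac{N(H_\lambda)}\lambda\ge\frac1{2\pi}\sum_T\delta^2\inf_T\rho .
	$$
	As $\delta\to0$, both bounds tend to $\frac1{2\pi}\int_{\R^2}\rho=1/(\alpha-2)$ by dominated convergence.
\end{proof}

\section{Bargmann bound for rank-one potentials}

The projections $P_x$ vary with $x$, so variables cannot be separated in the valley. The next lemma is insensitive to this variation. It is a version of Bargmann's bound \cite{Bargmann}, which is known for operator-valued potentials \cite{GN} and, in the scalar case, with a Hardy term \cite{L2}. We prove it directly, by combining the ground state representation used in \cite{L} with the Birman--Schwinger trace argument in the form of Bessel's inequality.

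\begin{lem}\label{lem_bargmann}
	Let $R>0$ and $\Omega=(R,\infty)\times\R$. For $x>R$, let $v(x)\ge0$ and the unit vector $\phi_x\in L^2(\R)$ depend continuously on $x$. Then the form
	$$
		b(u):=\int_\Omega\Big(|\partial_xu|^2-\frac{|u|^2}{4x^2}\Big)dxdy
		-\int_R^\infty v(x)\,|\langle\phi_x,u(x,\cdot)\rangle|^2\,dx
	$$
	on $C_0^\infty(\Omega)$ satisfies $N(b)\le\int_R^\infty v(x)\,x\ln(x/R)\,dx$.
\end{lem}

\begin{proof}
	Put $Du:=\partial_xu-u/(2x)=\sqrt x\,\partial_x(u/\sqrt x)$. Integration by parts shows that the first integral in $b(u)$ equals $\|Du\|_{L^2(\Omega)}^2$. Also,
	$$
		u(x,y)=\int_R^x\sqrt{x/s}\;Du(s,y)\,ds .
	$$
	Hence $D$ is injective, and $\langle\phi_x,u(x,\cdot)\rangle=\langle G_x,Du\rangle_{L^2(\Omega)}$, where
	$$
		G_x(s,y):=\sqrt{x/s}\;\mathbf 1_{(R,x)}(s)\,\phi_x(y),\qquad
		\|G_x\|_{L^2(\Omega)}^2=x\ln\frac xR .
	$$
	Suppose $b$ is negative definite on a space of dimension $n$. Choose a basis $u_1,\dots,u_n$ of that space for which the $Du_i$ are orthonormal. Summing the inequalities $b(u_i)<0$ and applying Bessel's inequality, we conclude that
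	\[
		n\le\int_R^\infty v(x)\sum_{i=1}^n|\langle G_x,Du_i\rangle|^2\,dx
		\le\int_R^\infty v(x)\,x\ln\frac xR\,dx. \qedhere
	\]
\end{proof}

\end{document}
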